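\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\title[Exact decay structure of two relaxation models]
{The exact decay structure of two hyperbolic relaxation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ueda, Duan and Kawashima introduced two symmetric hyperbolic systems of arbitrary size $m$ with non-symmetric relaxation, and showed that they are dissipative of the types $(m-3,m-2)$ and $((3m-10)/2,2(m-3))$. We determine the optimal type of both models, for every $m$ and all admissible coefficients. For the first model it is $(m-4,m-3)$, unless an explicit determinant vanishes, in which case it is $(m-4,m-4)$. For the second model it is $(m/2-1,m/2-1+r)$. The order $r$ of the regularity-loss is given by an algebraic formula, and for generic couplings it can be read off from the pattern of equal wave speeds. The resulting time-decay rates are sharp. We also show that every strictly dissipative system of size $m$ on the line has an optimal type $(p,q)$ with $q\le m(m-1)/2$, and that the loss $q-p$ can be as large as $\lfloor m(m+1)/4\rfloor$.
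\end{abstract}

\maketitle

Keywords: Decay structure, Regularity-loss, Optimal decay rate, Jacobi matrix

MSC 2020: 35B35, 35B40, 35L40

\tableofcontents

\section{Introduction}

This paper is concerned with the large-time behavior of the solution $u=u(t,x)\in\R^m$ of
\begin{equation}\label{sys}
u_t+Au_x+Lu=0,\qquad u|_{t=0}=u_0,\qquad t>0,\quad x\in\R.
\end{equation}
Throughout, $A$ and $L$ are real constant $m\times m$ matrices with $A^T=A$ and $L+L^T\ge0$. In the Fourier space the solution is $\hat u(t,\xi)=e^{-tG(\xi)}\hat u_0(\xi)$, where $G(\xi)=i\xi A+L$. The roots $\eta$ of $\det(\eta+G(\xi))=0$ are called the eigenvalues of the system, and
\[
\sigma(\xi):=\min\{-\Re\,\eta:\ \det(\eta+G(\xi))=0\}
\]
is its spectral gap. This function is even and continuous, and $0\le\sigma\le(\tr L)/m$. The system is \emph{strictly dissipative} if $\sigma(\xi)>0$ for $\xi\ne0$.

\begin{defn}
Let $\lambda_{p,q}(\xi)=\xi^{2p}/(1+\xi^2)^q$. The system \eqref{sys} is of the type $(p,q)$ if $\sigma\ge c\lambda_{p,q}$ on $\R$. It is of the exact type $(p,q)$ if $c\lambda_{p,q}\le\sigma\le C\lambda_{p,q}$ on $\R$.
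\end{defn}

The first notion comes from \cite{UDK12}. A system of the exact type $(p,q)$ is of the type $(p',q')$ if and only if $p'\ge p$ and $q'-p'\ge q-p$. We call $r=q-p$ the order of the regularity-loss.

Let us review what is known. For symmetric $L$, the theory of Umeda-Kawashima-Shizuta \cite{UKS} and Shizuta-Kawashima \cite{SK} shows that strict dissipativity implies the type $(1,1)$. For non-symmetric $L$ weaker structures appear. The dissipative Timoshenko system is of the type $(1,2)$, and of the type $(1,1)$ if its wave speeds are equal (Ide-Haramoto-Kawashima \cite{IHK}). The Timoshenko-Cattaneo system is of the type $(2,3)$ (Mori-Kawashima \cite{MK}), and its regularity-loss is governed by the stability number of Santos-Almeida J\'unior-Mu\~noz Rivera \cite{SAR}. Ueda-Duan-Kawashima \cite{UDK} extended these two examples to an arbitrary number of unknowns. Their models are recalled in \eqref{M1} and \eqref{M2} below, and their result reads as follows.

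\begin{pro}[\cite{UDK}]\label{known}
Let $m$ be even. Then $|\hat u(t,\xi)|\le Ce^{-c\lambda_{p,q}(\xi)t}|\hat u_0(\xi)|$, where $(p,q)=(m-3,m-2)$ for Model I with $m\ge6$, and $(p,q)=((3m-10)/2,2(m-3))$ for Model II with $m\ge4$.
\end{pro}

It is noted in \cite{UDK} that this is not sharp for Model I with $m=6$, and the optimal exponents for general $m$ are left undetermined. As for general systems, a sufficient condition for the type $(1,2)$ was given in \cite{UDK12}, and a stability criterion for arbitrary $L$ by Ueda \cite{U}. Maekawa-Ueda \cite{MU} characterized the uniform dissipativity up to order one. More recently, Crin-Barat, Liverani, Shou and Zuazua \cite{CLSZ} derived decay estimates from a frequency-dependent Kalman condition, extending \cite{BZ}. They observe that the exponents so obtained need not be sharp, because of cancellations at special values of the coefficients, and they detect such cancellations under further structural assumptions.

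Our goal is to find the exact type of both models, with all cancellations taken into account. Theorems \ref{thm1} and \ref{thm2} compare with Proposition \ref{known} as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cc|cc}
 & p\ \text{in \cite{UDK}} & \text{exact } p & r\ \text{in \cite{UDK}} & \text{exact } r\\ \hline
\text{Model I} & m-3 & m-4 & 1 & 0\text{ or }1\\
\text{Model II} & (3m-10)/2 & m/2-1 & m/2-1 & 0,1,\dots,m/2-1
\end{array}
\]
Each value in the last column occurs, and we determine which one occurs for each choice of the coefficients. To our knowledge this was previously known only for Model I with $m=6$ and Model II with $m=4$. The exact type yields sharp decay rates through the next statement.

\begin{pro}[Decay property of the exact type]\label{decay}
Let \eqref{sys} be of the exact type $(p,p+r)$ with $p\ge1$. Then
\begin{equation}\label{point}
e^{-C\lambda_{p,p+r}(\xi)t}\le\|e^{-tG(\xi)}\|\le Ce^{-c\lambda_{p,p+r}(\xi)t}.
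\end{equation}
For integers $k,\ell\ge0$ and $u_0\in H^{k+\ell}\cap L^1$ we have
\begin{equation}\label{L2}
\|\partial_x^ku(t)\|_{L^2}\le C(1+t)^{-\theta_1}\|u_0\|_{L^1}
+C(1+t)^{-\theta_2}\|\partial_x^{k+\ell}u_0\|_{L^2}
\end{equation}
with $\theta_1=(2k+1)/(4p)$ and $\theta_2=\ell/(2r)$. If $r=0$, the last term is replaced by $Ce^{-ct}\|\partial_x^ku_0\|_{L^2}$. Conversely, if \eqref{L2} holds for all such $u_0$ with some $\theta_1,\theta_2>0$, then $\theta_1\le(2k+1)/(4p)$ and $2r\theta_2\le\ell$.
\end{pro}

We do not use compensating matrices. For Model I we estimate the damped component of each eigenvector. For Model II, waves of equal speed which are far apart in the chain can resonate to high order. We avoid a case-by-case expansion by computing $\sigma(\xi)$ at all frequencies, up to a factor controlled by $m$ alone.

Sections 2 and 3 treat Models I and II. Section 4 deals with general systems and does not depend on those two sections. It contains the proof of Proposition \ref{decay}, and shows that an exact type always exists and that the largest possible loss is quadratic in $m$.

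\medskip
\noindent{\it Notations.}\ \
The positive constants $c$ and $C$ may depend on the coefficients but not on $t$ or $\xi$, and $f\sim g$ means $cg\le f\le Cg$. We write $e_j$ for the standard basis vectors, $\|\cdot\|$ for the operator norm, and $X_{[j,k]}$ for the principal submatrix of $X$ with indices $j,\dots,k$. The degree in $\xi$ of a vector polynomial is denoted by $\deg$, with $\deg0=-\infty$.

\section{Model I}

\subsection{Main result I}
Let $m\ge6$, $\gamma>0$, and let $a_4,\dots,a_m$ be nonzero real numbers. We do not need $m$ to be even. In the Fourier space, Model I is the system
\begin{equation}\label{M1}
\begin{split}
&\partial_t\hat u_1+i\xi\hat u_2+\hat u_4=0,\\
&\partial_t\hat u_2+i\xi\hat u_1=0,\\
&\partial_t\hat u_3+i\xi a_4\hat u_4=0,\\
&\partial_t\hat u_4+i\xi(a_4\hat u_3+a_5\hat u_5)-\hat u_1=0,\\
&\partial_t\hat u_j+i\xi(a_j\hat u_{j-1}+a_{j+1}\hat u_{j+1})=0,\qquad 5\le j\le m-1,\\
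&\partial_t\hat u_m+i\xi a_m\hat u_{m-1}+\gamma\hat u_m=0.
\end{split}
\end{equation}
Define polynomials $\chi_j$ by
\[
\chi_2=1,\qquad\chi_3=\nu,\qquad\chi_j=\nu\chi_{j-1}-a_j^2\chi_{j-2}\quad(4\le j\le m).
\]
Thus $\chi_m(\nu)=\det(\nu-J)$, where $J=A_{[3,m]}$.

\begin{thm}\label{thm1}
Model I is of the exact type
\[
(m-4,m-3)\quad\text{if }\chi_m(1)\ne0,\qquad\qquad(m-4,m-4)\quad\text{if }\chi_m(1)=0.
\]
In particular, the sharp estimates of Proposition \ref{decay} hold with $p=m-4$, and with $r=1$ or $r=0$, respectively.
\end{thm}

For $m=6$ we have $\chi_6(1)=(1-a_4^2)(1-a_6^2)-a_5^2$, which corresponds to the stability number in \cite{SAR,MK}.

\subsection{Eigenvector estimates for Model I}
Let $\xi\ne0$ and $(\eta+G(\xi))\phi=0$ with $|\phi|=1$. By ``row $j$'' we mean the $j$-th equation of \eqref{M1} with $\partial_t$ and $\hat u$ replaced by $\eta$ and $\phi$. The real part of $\langle(\eta+G)\phi,\phi\rangle=0$ is
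\begin{equation}\label{basic}
-\Re\,\eta=\gamma|\phi_m|^2.
\end{equation}
We prove Theorem \ref{thm1} by estimating $\phi_m$ in three frequency ranges.

\medskip
\noindent{\bf Step 1.}\ \
Suppose that $\phi_m=0$. Rows $m,\dots,5$ give $\phi_{m-1}=\dots=\phi_4=0$, and then row 4 gives $\phi_1=i\xi a_4\phi_3$. If $\eta\ne0$, then $\phi_3=0$ by row 3. If $\eta=0$, then $\phi_1=0$ by row 2. In both cases $\phi_1=\phi_3=0$, and row 1 gives $\phi_2=0$, a contradiction. Hence $\sigma(\xi)>0$, and $\sigma\sim1$ on compact subsets of $\R\setminus\{0\}$.

\medskip
\noindent{\bf Step 2.}\ \
Let $|\xi|$ be small. The matrix $L$ is normal, with eigenvalues $0,\pm i,\gamma$. Therefore $\eta$ lies within $C|\xi|$ of one of $0,\pm i,-\gamma$, and by continuity of the spectrum each case occurs. Near $-\gamma$ we have $-\Re\,\eta\ge\gamma/2$.

Let $\eta$ be near $\pm i$. Rows 1, 2 and 3 give $|\phi_1|+|\phi_2|+|\phi_3|\le C|\phi_4|$. Row $m$ gives $|\phi_m|\sim|\xi||\phi_{m-1}|$. If $5\le j<m$ and $|\phi_{j+1}|\le C|\xi||\phi_j|$, then row $j$ reads $(\eta+O(\xi^2))\phi_j=-i\xi a_j\phi_{j-1}$. By descending induction, $|\phi_j|\sim|\xi||\phi_{j-1}|$ for $5\le j\le m$. Thus $|\phi_4|\sim1$ and $|\phi_m|\sim|\xi|^{m-4}$.

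Now let $|\eta|\le C|\xi|$, and put $\Phi=|\phi_4|+\dots+|\phi_m|$. Row $m$ gives $|\phi_{m-1}|\le C|\phi_m|/|\xi|$, and row $j$ gives $|\phi_{j-1}|\le C(|\phi_j|+|\phi_{j+1}|)$ for $5\le j<m$. Hence $\Phi\le C|\phi_m|/|\xi|$. By rows 3 and 4,
\begin{equation}\label{r34}
|\eta\phi_3|\le C|\xi|\Phi,\qquad|\phi_1-i\xi a_4\phi_3|\le C|\xi|\Phi.
\end{equation}
It follows that $|\eta\phi_1|\le C\xi^2\Phi$, and then $|\phi_2|\le C\Phi/|\xi|$ by row 1. If $|\eta|\ge\xi^2$, the first of these two bounds gives $|\phi_1|\le C\Phi$. If $|\eta|\le\xi^2$, row 2 gives $|\phi_1|\le|\xi||\phi_2|\le C\Phi$ as well. Now \eqref{r34} shows that $|\phi_3|\le C\Phi/|\xi|$. Altogether $1=|\phi|\le C\Phi/|\xi|\le C|\phi_m|/\xi^2$, so that $|\phi_m|\ge c\xi^2\ge c|\xi|^{m-4}$.

By \eqref{basic} we conclude that $\sigma(\xi)\sim\xi^{2(m-4)}$ for small $|\xi|$.

\medskip
\noindent{\bf Step 3.}\ \
Let $|\xi|$ be large and write $\eta=-i\xi\nu$. Then $\nu$ is an eigenvalue of $A+L/(i\xi)$, so it is bounded. Rows $m,\dots,5$ give $\Phi\le C|\phi_m|$. Rows 1 and 2 become
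\begin{equation}\label{r12}
\phi_1=\nu\phi_2,\qquad i\xi(\nu^2-1)\phi_2=\phi_4.
\end{equation}
Estimating $\phi_3$ by row 4, we obtain
\begin{equation}\label{norm}
1\le C(|\phi_2|+|\phi_m|).
\end{equation}
If $|\nu^2-1|\ge1/2$, then \eqref{r12} and \eqref{norm} give $|\phi_m|\ge c$. So assume that $|\nu^2-1|<1/2$.

Let $w_3=1$ and $w_j=\chi_{j-1}(\nu)/(a_4\cdots a_j)$ for $4\le j\le m$. All components of $(J-\nu)w$ vanish except the last, which is $-\chi_m(\nu)/(a_4\cdots a_m)$. We multiply row $j$ by $w_j$ and sum over $3\le j\le m$. Since $J$ is symmetric and $w_4\phi_1=\nu^2\phi_2/a_4$, the result is
\begin{equation}\label{key}
a_5\cdots a_m\,\nu^2\phi_2=\big(\gamma\chi_{m-1}(\nu)-i\xi\chi_m(\nu)\big)\phi_m.
\end{equation}
In particular $|\phi_2|\le C|\xi||\phi_m|$. By \eqref{basic} and \eqref{norm}, we always have $\sigma\ge c\xi^{-2}$.

Suppose that $\chi_m(1)\ne0$. As $1$ is an eigenvalue of $A$, we can choose $\eta$ so that $\nu\to1$ as $|\xi|\to\infty$. For this choice \eqref{key} gives $|\phi_m|\le C/|\xi|$. Hence $\sigma\sim\xi^{-2}$.

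Suppose that $\chi_m(1)=0$. The polynomial $\chi_m$ is even or odd, so it is divisible by $\nu^2-1$. With $\theta=|\xi||\nu^2-1|$, the identities \eqref{key} and \eqref{r12} give
\[
|\phi_2|\le C(1+\theta)|\phi_m|,\qquad\theta|\phi_2|\le C|\phi_m|.
\]
We use the first bound if $\theta\le1$ and the second if $\theta\ge1$, and get $|\phi_2|\le C|\phi_m|$. Hence $|\phi_m|\ge c$ by \eqref{norm}, and $\sigma\sim1$. This proves Theorem \ref{thm1}. \qed

\section{Model II}

\subsection{Main result II}
Let $m=2n\ge4$, $\gamma>0$, and let $a_4,\dots,a_m$ be nonzero real numbers. We separate them into speeds and couplings:
\[
s_1=1,\quad s_k=a_{2k}\ \ (2\le k\le n),\qquad b_1=1,\quad b_k=a_{2k+1}\ \ (2\le k\le n-1),
\]
and we set $b_0=b_n=0$. In the Fourier space, Model II is the system
\begin{equation}\label{M2}
\begin{split}
&\partial_t\hat u_{2k-1}+i\xi s_k\hat u_{2k}-b_{k-1}\hat u_{2k-2}=0,\\
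&\partial_t\hat u_{2k}+i\xi s_k\hat u_{2k-1}+b_k\hat u_{2k+1}+\gamma\delta_{k1}\hat u_2=0,\qquad1\le k\le n.
\end{split}
\end{equation}
Let $M=M(\xi)$ be the symmetric tridiagonal $n\times n$ matrix with
\[
M_{kk}=s_k^2\xi^2+b_k^2,\qquad M_{k,k+1}=b_ks_{k+1}\xi.
\]
For $1\le k\le n$ we put
\[
P_k(z)=\det(z-M_{[1,k-1]}),\qquad Q_k(z)=\det(z-M_{[2,k-1]}),
\]
where $P_1=Q_2=1$ and $Q_1=0$. The vectors
\[
U_k=P_k(M)e_k,\qquad V_k=Q_k(M)e_k
\]
are polynomials in $\xi$, and we define
\begin{equation}\label{r}
r=\max_{1\le k\le n}\max\{\deg U_k-k+1,\ \deg V_k-k+2\}.
\end{equation}
This integer does not depend on $\gamma$.

To evaluate $r$, we call a maximal interval $\Gamma\subset\{1,\dots,n\}$ on which $|s_k|$ is constant a \emph{run}, and we call that constant its speed. Let $\alpha(\Gamma)$ be the number of indices $j<\min\Gamma$ such that $|s_j|$ differs from the speed of $\Gamma$. Let $\beta(\Gamma)$ be the number of runs to the left of $\Gamma$ which have the same speed as $\Gamma$, have odd length, and do not contain $1$. Set
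\[
r(\Gamma)=\begin{cases}\alpha(\Gamma)&\text{if }|\Gamma|\ge2,\\ \alpha(\Gamma)-\beta(\Gamma)&\text{if }|\Gamma|=1,\end{cases}
\]
and
\[
r_+=\max_\Gamma r(\Gamma),\qquad r_-=\max\{k-1:\ |s_k|\ne|s_j|\text{ for all }j<k\}.
\]

\begin{thm}\label{thm2}
For all admissible coefficients, Model II is of the exact type
\[
(m/2-1,\ m/2-1+r),
\]
where $r$ is given by \eqref{r}. In particular, the sharp estimates of Proposition \ref{decay} hold with $p=m/2-1$ and this $r$. Furthermore,
\[
r_-\le r\le r_+.
\]
For any fixed speeds, $r=r_+$ for all $(b_2,\dots,b_{n-1})$ outside the zero set of a nonzero polynomial.
\end{thm}

The bounds $r_-\le r\le r_+$ have the following consequences, whatever the couplings are.
\begin{itemize}
\item There is no regularity-loss if and only if $|s_k|=1$ for all $k$.
\item The loss $r=m/2-1$ of Proposition \ref{known} occurs if and only if $|s_n|\ne|s_j|$ for all $j<n$.
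\item If different runs have different speeds, then $r+1$ is the first index of the last run. Hence every value $0\le r\le m/2-1$ is attained.
\end{itemize}
We shall see in Subsection 3.4 that $r<r_+$ can happen, so the speeds alone do not determine $r$.

\subsection{The spectral gap of Model II}
Put $\pi_k=\prod_{j<k}M_{j,j+1}$, which is a nonzero constant multiple of $\xi^{k-1}$.

\begin{pro}\label{gap}
For $\xi\ne0$ let
\[
\tau(\xi)=\frac{\gamma}{\xi^2}+\sum_{k=1}^n\frac{|U_k|^2+\gamma^2\langle MV_k,V_k\rangle}{\gamma\,\pi_k^2}.
\]
Then $(2m+1)^{-1}\le\sigma(\xi)\tau(\xi)\le C_m$, where $C_m$ depends only on $m$.
\end{pro}

The proof takes three steps.

\medskip
\noindent{\bf Step 1.}\ \
We make the unitary change of unknowns $v_k=i^{-k-1}\hat u_{2k-1}$, $y_k=i^{-k}\hat u_{2k}$. In the variables $(v,y)$ the matrix $G$ becomes
\[
G=\begin{pmatrix}0&N\\-N^T&\gamma E\end{pmatrix},\qquad E=e_1e_1^T,
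\]
where $N$ is lower bidiagonal with $N_{kk}=s_k\xi$ and $N_{k+1,k}=b_k$. Note that $M=N^TN>0$. Let
\[
W(\eta)=\eta^2+\gamma\eta E+M,\qquad R(\eta)=W(\eta)^{-1},\qquad z=-\eta^2.
\]
Then $\det(\eta+G)=\det W(\eta)$. Taking the logarithmic derivative, we get
\begin{equation}\label{trace}
\tr(\eta+G)^{-1}=\gamma R_{11}+2\sum_{k=1}^n\eta R_{kk}.
\end{equation}
One also checks directly that
\begin{equation}\label{res}
(\eta+G)^{-1}\begin{pmatrix}0\\e_k\end{pmatrix}=\begin{pmatrix}-NRe_k\\ \eta Re_k\end{pmatrix}.
\end{equation}
If the first $k-1$ components of $Wy$ vanish, the three-term recurrence for tridiagonal determinants gives
\begin{equation}\label{shoot}
\pi_ky_k=\det(-W_{[1,k-1]})\,y_1=\big(P_k(z)-\gamma\eta Q_k(z)\big)y_1.
\end{equation}

Suppose that $W(i\mu)y=0$ with $\mu\in\R$ and $y\ne0$. Then $\mu\ne0$, because $M>0$. The imaginary part of $\langle Wy,y\rangle=0$ gives $y_1=0$, and then $y=0$ by \eqref{shoot}. This contradiction shows that $\sigma(\xi)>0$.

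\medskip
\noindent{\bf Step 2.}\ \
We compute each term of \eqref{trace} in the norm $\|F\|_*^2=\frac1{2\pi}\int_\R|F(i\mu)|^2d\mu$. The computation is modeled on that of the Bernstein-Szeg\H{o} weights for orthogonal polynomials \cite{Sz}.

Let $f=(0,e_1)$. Since $G+G^*=2\gamma ff^*$, integrating the derivative of $e^{-tG}e^{-tG^*}$ yields
\[
2\gamma\int_0^\infty(e^{-tG}f)(e^{-tG}f)^*dt=I.
\]
By the Plancherel theorem, the components of $\sqrt{2\gamma}\,(\eta+G)^{-1}f$ are orthonormal. By \eqref{res}, the first of them is $-\sqrt{2\gamma}\,\xi R_{11}$ and the last $n$ are $\sqrt{2\gamma}\,\eta R_{k1}$. In particular,
\begin{equation}\label{n1}
\|\gamma R_{11}\|_*^2=\frac{\gamma}{2\xi^2}.
\end{equation}

Let $S_k(z)$ be the polynomials determined by $S_n=1$ and by the requirement that the last $n-1$ components of $(M-z)(S_1,\dots,S_n)^T$ vanish. Then $S_k$ has degree $n-k$ in $z$. The entries of $Re_1$ obey the same recurrence, and so do the vectors $e_k$ when $z$ is replaced by $M$. Hence
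\[
R_{k1}=S_k(z)R_{n1},\qquad e_k=S_k(M)e_n.
\]
For all real polynomials $g,h$ of degree at most $n-1$ we therefore have
\begin{equation}\label{quad}
\frac\gamma\pi\int_\R g(\mu^2)h(\mu^2)\,\mu^2|R_{n1}(i\mu)|^2d\mu=\langle g(M)e_n,h(M)e_n\rangle.
\end{equation}
Indeed, the $S_k$ form a basis of these polynomials, and for $g=S_j$, $h=S_k$ both sides equal $\delta_{jk}$.

We apply \eqref{shoot} to $y=Re_k$ and use $R_{1k}=R_{k1}$. At $\eta=i\mu$, where $z=\mu^2$, this gives
\[
\pi_k^2|R_{kk}|^2=(P_k^2+\gamma^2zQ_k^2)\,S_k^2\,|R_{n1}|^2.
\]
Both $P_kS_k$ and $zQ_kS_k$ have degree at most $n-1$. Thus \eqref{quad} applies with $g=h=P_kS_k$, and with $g=zQ_kS_k$, $h=Q_kS_k$. We obtain
\begin{equation}\label{n2}
\|\eta R_{kk}\|_*^2=\frac{|U_k|^2+\gamma^2\langle MV_k,V_k\rangle}{2\gamma\,\pi_k^2}.
\end{equation}

\medskip
\noindent{\bf Step 3.}\ \
By \eqref{n1} and \eqref{n2}, $\tau/2=\|\gamma R_{11}\|_*^2+\sum_k\|\eta R_{kk}\|_*^2$. Lemma \ref{acc}(ii) below, \eqref{trace} and the Cauchy-Schwarz inequality give
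\[
\frac1{2\sigma}\le\int_0^\infty|\tr e^{-tG}|^2dt=\|\tr(\eta+G)^{-1}\|_*^2\le(4n+1)\frac\tau2.
\]
This is the lower bound. By \eqref{res}, $\eta R_{kk}$ is the Laplace transform of an entry of $e^{-tG}$. So Lemma \ref{acc}(i) gives $\|\eta R_{kk}\|_*^2\le25^{m-1}/\sigma$. Finally, $N^Te_1=\xi e_1$ implies $(M^{-1})_{11}=\xi^{-2}$, and \eqref{trace} at $\eta=0$ gives $\gamma/\xi^2=\tr G^{-1}\le m/\sigma$. This proves Proposition \ref{gap}. \qed

\subsection{The exponents of Model II}
We now prove Theorem \ref{thm2}. Write $M=\xi^2D+\xi H+B$, where $D=\diag(s_k^2)$, $B=\diag(b_k^2)$, and $H$ has zero diagonal.

\medskip
\noindent{\bf Step 1.}\ \
We first find the exact type. Since $M(0)=B$ and $Be_n=0$, we have $U_n(0)=\prod_{j<n}(-b_j^2)\,e_n\ne0$. All terms of $\tau$ are nonnegative, so $\tau\sim\xi^{-2(n-1)}$ for small $|\xi|$. For large $|\xi|$ we have $\langle MV_k,V_k\rangle\sim\xi^2|V_k|^2$, and $r\ge0$ because $U_1=e_1$. Hence $\tau\sim\xi^{2r}$ there. As $\tau$ is continuous and positive for $\xi\neq0$, Proposition \ref{gap} gives $\sigma\sim\lambda_{n-1,n-1+r}$.

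The coefficient of $\xi^{2(k-1)}$ in $U_k$ is $\prod_{j<k}(s_k^2-s_j^2)\,e_k$. This shows that $r\ge r_-$.

\medskip
\noindent{\bf Step 2.}\ \
We prove that $r\le r_+$. Let $\xi=1/\ep\to+\infty$ along a sequence. Choose $\eta$ and $y$ with $\Re\,\eta=-\sigma(\xi)$, $W(\eta)y=0$ and $|y|=1$. With $\zeta=-\ep^2\eta^2$ we have
\begin{equation}\label{scaled}
\ep^2W=D-\zeta+\ep\big(H+\gamma(\ep\eta)E\big)+\ep^2B.
\end{equation}
Since $\ep\eta$ is bounded, $(D-\zeta)y=O(\ep)$. After passing to a subsequence, $y$ converges to a unit vector $y^\infty$, and $\zeta=d+O(\ep)$ for a fixed diagonal entry $d$ of $D$. Let $Z=\{j:s_j^2=d\}$. Then $y_j=O(\ep)$ for $j\notin Z$, and the rows of \eqref{scaled} with index in $Z$ are $O(\ep)$. As $d>0$, the number $\eta$ is not real for small $\ep$. The imaginary part of $\langle Wy,y\rangle=0$ then gives
\begin{equation}\label{sy}
2\sigma=\gamma|y_1|^2.
\end{equation}

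Let $k\in Z$ be the smallest index with $y_k^\infty\ne0$. If $k=1$, then $r=0$ by \eqref{sy}, so assume that $k>1$. If $k-1$ belonged to $Z$, then row $k-1$ of $\ep Wy=0$ would give $|y_k|\le C\sum_{j<k}|y_j|\to0$. Hence $k$ is the first index of a run $\Gamma$. We write $\alpha=\alpha(\Gamma)$ and $\beta=\beta(\Gamma)$, and claim that
\begin{equation}\label{claim}
\Delta:=\det\big(\ep^2W_{[1,k-1]}\big)=O(\ep^{k-1-r(\Gamma)}).
\end{equation}

Exactly $k-1-\alpha$ of the indices $j<k$ lie in $Z$, so $\Delta=O(\ep^{k-1-\alpha})$. This is \eqref{claim} when $|\Gamma|\ge2$. Let $\Gamma=\{k\}$. The neighbors of $k$ are not in $Z$, so row $k$ of $\ep^2Wy=0$ gives $\zeta=d+O(\ep^2)$. The terms of the tridiagonal determinant $\Delta$ correspond to the partitions of $\{1,\dots,k-1\}$ into singletons and pairs $\{j,j+1\}$. A pair contributes a factor $O(\ep^2)$, and so does a singleton in $Z\setminus\{1\}$. The singleton $\{1\}$ contributes $O(\ep)$ if $1\in Z$, and the other singletons contribute $O(1)$. Thus each index in $Z$ accounts for one factor $\ep$. It accounts for a second one if it differs from $1$ and is not paired with another index in $Z$. Each of the $\beta$ odd runs contains such an index. Hence $\Delta=O(\ep^{k-1-\alpha+\beta})$, and \eqref{claim} is proved.

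By \eqref{shoot}, $|\Delta||y_1|\sim\ep^{k-1}|y_k|\sim\ep^{k-1}$. So \eqref{claim} gives $|y_1|\ge c\ep^{r(\Gamma)}$. Comparing \eqref{sy} with $\sigma\sim\ep^{2r}$, we obtain $r\le r(\Gamma)\le r_+$.

\medskip
\noindent{\bf Step 3.}\ \
We prove the generic equality. Fix the speeds, and treat all of $b_1,\dots,b_{n-1}$ as variables. The matrix $M$ is homogeneous of degree two in $(\xi,b)$. So the coefficient of each power of $\xi$ in $U_k$ or $V_k$ is a homogeneous polynomial in $b$. If it is not identically zero, it is not identically zero on $b_1=1$ either. By Step 2, it is therefore enough to do the following for each run $\Gamma$, with $k=\min\Gamma$: find one $b\in\R^{n-1}$, zero entries being allowed, such that
\[
\deg U_k=k-1+r(\Gamma)\qquad\text{or}\qquad\deg V_k=k-2+r(\Gamma).
\]
This is trivial for $k=1$. Let $k>1$ and $d=s_k^2$, and let $Z,\alpha,\beta$ be as before.

If $|\Gamma|\ge2$, take $b_k=1$ and $b_j=0$ for $j\ne k$. Then $P_k(M)=\prod_{j<k}(M-s_j^2\xi^2)$. The plane spanned by $e_k$ and $e_{k+1}$ is invariant, and on it
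\[
M-s_j^2\xi^2=(d-s_j^2)\xi^2+s_{k+1}\xi\begin{pmatrix}0&1\\1&0\end{pmatrix}+\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
This has degree one if $j\in Z$ and degree two otherwise, and its leading coefficient is invertible. Hence $\deg U_k=k-1+\alpha$.

Now let $\Gamma=\{k\}$. Put $l=2$ if the run containing $1$ lies in $Z$ and has odd length, and $l=1$ otherwise. We cover $Z\cap[l,k-1]$ by disjoint pairs $\{j,j+1\}\subset[l,k-1]$ as follows. The first index of each of the $\beta$ odd runs is paired with its left neighbor, which is not in $Z$. The remaining indices of $Z\cap[l,k-1]$ form intervals of even length and are paired among themselves. This gives $(k-l-\alpha+\beta)/2$ pairs and leaves $\alpha-\beta$ indices of $[l,k-1]$ unpaired.

Take $b_j=1$ if $\{j,j+1\}$ is one of the pairs, and $b_j=0$ otherwise. Then $Me_k=d\xi^2e_k$, and $d\xi^2-M_{[l,k-1]}$ is block diagonal. The block of a pair has determinant $-d\xi^2$, because $j+1\in Z$ and $b_{j+1}=0$. An unpaired index contributes $(d-s_j^2)\xi^2\ne0$. The determinant of this matrix thus has degree
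\[
(k-l-\alpha+\beta)+2(\alpha-\beta)=k-l+r(\Gamma).
\]
Its product with $e_k$ is $U_k$ if $l=1$, and $V_k$ if $l=2$. This completes the proof of Theorem \ref{thm2}. \qed

\subsection{The cases $m=6$ and $m=10$}
For $m=6$, Proposition \ref{known} gives the type $(4,6)$. Here $r_-=r_+$ for all speeds, and the exact type is
\[
\begin{cases}
(2,2)&\text{if }|a_4|=|a_6|=1,\\
(2,3)&\text{if }|a_4|\ne1\text{ and }|a_6|\in\{1,|a_4|\},\\
(2,4)&\text{if }|a_6|\notin\{1,|a_4|\}.
\end{cases}
\]

For $m=10$ take $D=\diag(1,d,1,1,d)$ with $d\ne1$, so that $r_-=1$ and $r_+=2$. Let $X=\ep^2M$ with $\ep=1/\xi$. We have $(X-1)(X-d)=O(\ep)$ and $(X-s_k^2)e_k=O(\ep)$. Also, the characteristic polynomials of $X_{[j,k]}$ and $D_{[j,k]}$ differ by $O(\ep^2)$. It follows that $\deg U_k\le k$ for $k\le4$, and $\deg V_k\le k-1$ for $k\le5$. For $U_5$ we compute
\begin{align*}
(X-1)^3(X-d)e_5&=\ep^2d(d-1)^2b_4^2\,e_5+O(\ep^3),\\
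\det(d-X_{[1,4]})&=-\ep^2d(d-1)^2(1+b_2^2)+O(\ep^4).
\end{align*}
Adding the two contributions, we find
\[
U_5=d(d-1)^2(a_9^2-a_5^2-1)\,\xi^6e_5+O(\xi^5).
\]
The exact type is therefore $(4,5)$ if $a_9^2=1+a_5^2$, and $(4,6)$ otherwise.

\section{General systems}

\subsection{From the spectral gap to decay}
Part (i) of the next lemma is an elementary case of the Kreiss matrix theorem \cite{Kr}. A similar use of the triangular form, for contractions, appears in \cite{DS}.

\begin{lem}\label{acc}
Let $G$ be a complex $m\times m$ matrix with $G+G^*\ge0$, and let $\sigma$ be the smallest real part of its eigenvalues.
\begin{itemize}
\item[(i)] For $t\ge0$ we have $e^{-\sigma t}\le\|e^{-tG}\|\le5^{m-1}e^{-\sigma t/2}$.
\item[(ii)] If $\sigma>0$, then $\rho:=\tr\big[(G\otimes I+I\otimes\bar G)^{-1}\big]$ satisfies
\[
\frac1{2\sigma}\le\rho=\int_0^\infty|\tr e^{-tG}|^2dt\le\frac{m^2}{2\sigma}.
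\]
\end{itemize}
\end{lem}

\begin{proof}
After a unitary change of basis, $G=(g_{jk})$ is upper triangular. Let $\sigma_j=\Re\,g_{jj}$. The $2\times2$ principal minors of $G+G^*$ are nonnegative, so $|g_{jk}|\le2\sqrt{\sigma_j\sigma_k}$ for $j<k$. If $v_t+Gv=0$ and $w_j=5^jv_j$, then
\[
\frac12\partial_t|w|^2\le-\sum_j\sigma_j|w_j|^2+\sum_{j<k}5^{j-k}\big(\sigma_j|w_j|^2+\sigma_k|w_k|^2\big)\le-\frac\sigma2|w|^2,
\]
because $\sum_{k\ne j}5^{-|j-k|}\le1/2$. This gives the upper bound in (i). The lower bound follows by testing with an eigenvector.

Both expressions for $\rho$ equal $\sum_{j,k}(g_{jj}+\bar g_{kk})^{-1}$. Each term has positive real part and modulus at most $1/(2\sigma)$, and one term equals $1/(2\sigma)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
The estimate \eqref{point} follows from Lemma \ref{acc}(i). Then \eqref{L2} follows from the Plancherel theorem and the bounds
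\[
\int_{|\xi|\le1}\xi^{2k}e^{-c\xi^{2p}t}d\xi\le C(1+t)^{-\frac{2k+1}{2p}},\qquad
\sup_{|\xi|\ge1}\xi^{-2\ell}e^{-c\xi^{-2r}t}\le C(1+t)^{-\frac{\ell}{r}}.
\]
If $r=0$, the factor for $|\xi|\ge1$ is $e^{-ct}$.

For the converse, fix a nonzero real even smooth function $\psi$ supported in $1\le|\xi|\le2$. Let $t\ge1$, and let $h=t^{-1/(2p)}$ or, if $r>0$, $h=t^{1/(2r)}$. By \eqref{point}, $\sum_j|e^{-tG(\xi)}e_j|^2\ge c$ on the support of $\psi(\xi/h)$. Hence for some $j$ the real data with $\hat u_0=\psi(\xi/h)e_j$ satisfy
\[
\|\partial_x^ku(t)\|_{L^2}\ge ch^{k+1/2},\qquad\|u_0\|_{L^1}\le C,\qquad\|\partial_x^{k+\ell}u_0\|_{L^2}\le Ch^{k+\ell+1/2}.
\]
So \eqref{L2} implies $c\le t^{-\theta_1}h^{-k-1/2}+t^{-\theta_2}h^\ell$. Let $t\to\infty$. For the first choice of $h$ the second term tends to zero, which forces $\theta_1\le(2k+1)/(4p)$. For the second choice the first term tends to zero, which forces $\theta_2\le\ell/(2r)$.
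\end{proof}

\subsection{Existence and size of the exact type}
In Models I and II the exponents grow linearly with $m$. Our last result shows that the worst case is quadratic.

\begin{thm}\label{thm3}
Every strictly dissipative system \eqref{sys} has an exact type $(p,q)$, where $p$ and $q$ are integers with
\[
0\le p\le q\le m(m-1)/2.
\]
The numbers $2p$ and $2(q-p)$ are the orders of the poles at $0$ and $\infty$ of the rational function
\[
\rho(\xi)=\tr\big[(G(\xi)\otimes I+I\otimes G(-\xi))^{-1}\big].
\]
For each $m\ge3$ there is a strictly dissipative system with $q-p\ge\lfloor m(m+1)/4\rfloor$.
\end{thm}

\noindent{\bf Step 1.}\ \
Since $G(-\xi)=\overline{G(\xi)}$, Lemma \ref{acc}(ii) shows that $1/\rho$ is a real even rational function with $1/\rho\sim\sigma$. It is bounded, and positive for $\xi\ne0$. Hence $1/\rho\sim\lambda_{p,q}$ for the stated integers $0\le p\le q$.

Let $\eta_1,\dots,\eta_m$ be the eigenvalues of the system, and consider the nonzero polynomial
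\[
F(\xi)=\det\big(G(\xi)\otimes I+I\otimes G(-\xi)\big)=\prod_{j,k}(-\eta_j-\bar\eta_k).
\]
The factors with $j=k$ lie in $[0,2\tr L]$, and one of them is $2\sigma$. The others are $O(1+|\xi|)$. Thus $|F|\le C\lambda_{p,q}(\xi)(1+|\xi|)^{m(m-1)}$. So $F$ vanishes at $0$ to order at least $2p$, and its degree is at most $m(m-1)-2(q-p)$. It follows that $2q\le m(m-1)$.

\medskip
\noindent{\bf Step 2.}\ \
Let $n$ be the integer nearest to $(2m+1)/8$, so that $2\le2n<m$. With $E_{j,k}=e_je_k^T$, put
\begin{align*}
A^0&=I+\frac13\sum_{j=2n}^{m-1}(E_{j,j+1}+E_{j+1,j}),\\
A&=\sum_{j=1}^{n-1}(E_{2j,2j+1}+E_{2j+1,2j})+\sum_{j=2n}^mE_{j,j},\\
L&=\sum_{j=1}^n(E_{2j-1,2j}-E_{2j,2j-1})+E_{m,m}.
\end{align*}
As $A^0>0$, the system $A^0u_t+Au_x+Lu=0$ takes the form \eqref{sys} in the unknown $(A^0)^{1/2}u$. Its eigenvalues are those $\eta$ for which the tridiagonal matrix $\Lambda=\eta A^0+i\xi A+L$ has a unit null vector $\phi$, and then $-\Re\,\eta\sim|\phi_m|^2$. We have
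\begin{equation}\label{det}
\det(i\xi A+L)=(i\xi)^{m-2n-1}(1+i\xi).
\end{equation}
So for $\xi\ne0$ every eigenvalue is nonzero. All entries of $\Lambda$ next to the diagonal are then nonzero, which implies $\phi_m\ne0$. The system is thus strictly dissipative.

Let $\xi\to+\infty$. The kernel of $A$ is one-dimensional, so $m-1$ eigenvalues have modulus $\sim\xi$. By \eqref{det}, the remaining one satisfies $|\eta|\sim\xi^{1-2n}$. We estimate its null vector. Rows $1,3,\dots,2n-1$ of $\Lambda\phi=0$ read
\[
\phi_2=-\eta\phi_1,\qquad\phi_{2j+2}=-i\xi\phi_{2j}-\eta\phi_{2j+1}\quad(1\le j<n).
\]
Hence $|\phi_{2n}|\le C\xi^{n-1}|\eta|\le C\xi^{-n}$. Rows $m,m-1,\dots,2n+1$ give in turn
\[
|\phi_j|\le C|\eta/\xi|\,|\phi_{j-1}|\le C\xi^{-2n}|\phi_{j-1}|\qquad(2n<j\le m).
\]
Therefore $|\phi_m|\le C\xi^{-n-2n(m-2n)}$, and
\[
q-p\ge n(2m+1-4n)=\frac{(2m+1)^2-(2m+1-8n)^2}{16}=\Big\lfloor\frac{m(m+1)}4\Big\rfloor,
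\]
because $|2m+1-8n|\in\{1,3\}$. This proves Theorem \ref{thm3}. \qed

\medskip
For $m=3$ and $m=4$ this example attains $q=m(m-1)/2$. In the latter case $L$ is singular, so that $p\ge1$. For $m\ge5$, Theorem \ref{thm3} determines the largest possible $q$ only up to a factor of two.

\end{document}
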